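# One cut suffices: a short proof that one-clock priced timed games are solvable in exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rutkowski proved that the value function of a one-clock priced timed game with non-negative prices can be computed in exponential time. We give a short, self-contained proof that covers guards, resets, urgent locations, goal cost functions and bit complexity. The main step concerns games without guards or resets. Looking at the smallest slope in such a game, we cut the time axis once so that on each side the game is equivalent to a smaller one. The same argument lowers the known bound on the number of affine pieces of an $n$-state simple priced timed game from $12^n$ to $8^n$.

## 1. Introduction

### The theorem

A *one-clock game* $\Gamma$ has $n$ locations and $m$ options. Each location $\ell$ is owned by Min (she) or Max (he), and either is *urgent* or has a *rate* $r_\ell\ge 0$. Each option belongs to a location and has a *guard*, which is an arbitrary interval in $[0,M]$. There are two kinds of option:

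- An *edge* has a price $c\ge0$ and a target location, and may reset the clock.
- An *exit* has a piecewise affine payoff $f:[0,M]\to\mathbb R\cup\{\infty\}$. The constant $\infty$ counts as affine.

All data are rational and written in binary, and $|\Gamma|$ is the input length.

In state $(\ell,x)$, the owner of $\ell$ picks a time $y\ge x$, with $y=x$ if $\ell$ is urgent, and an option of $\ell$ whose guard contains $y$. The delay costs $r_\ell(y-x)$. An exit costs $f(y)$ and ends the play. An edge to $\ell'$ costs its price and leads to $(\ell',y)$, or to $(\ell',0)$ if it resets the clock.

A play that ends with an exit costs the sum of these amounts. A play that is infinite or gets stuck costs $\infty$. The *value* is
$$V_\ell(x)=\inf_{\mu}\sup_{\chi}\ \mathrm{cost}\big((\ell,x),\mu,\chi\big),$$
where $\mu$ and $\chi$ range over all history-dependent strategies of Min and Max.

**Theorem 1.** *The functions $V_\ell$ are piecewise affine and can be computed exactly with $2^{O(n+m)}|\Gamma|^{O(1)}$ bit operations. In particular, comparing the value of a state with a given threshold is in EXPTIME.*

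This contains the main result of Rutkowski [9], that the function $\mathrm{OptCost}=V$ is computable in exponential time. His model, which also has a bounded clock, translates into ours as follows.

- An edge into a goal location becomes an exit that pays the edge price plus the goal cost function.
- Location invariants are intervals. We absorb them by shrinking each guard to the times at which the source and target invariants allow the edge.
- Consecutive delays are merged. In [9] a player may also wait until no edge can be taken any more, which gives cost $\infty$. This never helps Min. For Max we add an exit with payoff $\infty$, guarded by those times.

### Previous proofs

Bouyer, Larsen, Markey and Rasmussen [3] gave a triply exponential algorithm, and Rutkowski [9] improved it to a singly exponential one. Both eliminate a non-urgent location of least rate. In [9], each elimination is a loop with an unbounded number of recursive calls, and termination is proved by counting intersections of goal functions.

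Hansen, Ibsen-Jensen and Miltersen [6] gave a different proof, with $m\,12^n n^{O(1)}$ arithmetic operations. They sweep the time axis and solve an untimed game with infinitesimal costs at each breakpoint. Their analysis goes through strategy iteration, with valuations that also record path lengths. It bounds the number of pieces by $12^n$ in games without guards or resets.

Brihaye, Geeraerts, Haddad, Lefaucheux and Monmege [4] extended the least-rate method to classes of games with negative weights, and give pseudo-polynomial bounds. Monmege, Parreaux and Reynier [8] proved decidability for arbitrary weights. Fearnley, Ibsen-Jensen and Savani [5] proved PSPACE-hardness and showed that exponentially many pieces can occur. Exponential time is therefore necessary to write $V$ down.

### What is new

We take the least slope among the rates *and the exit functions together*. After this slope is subtracted, all value functions are non-decreasing and an exit of that slope is constant. A non-decreasing function passes a constant only once. On one side of the crossing the exit can be deleted, and on the other side its location can be deleted.

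The result is a single induction with at most two recursive calls per step (Proposition 5), so termination and the exponential bound are immediate. The proof needs no inner loop, intersection count, strategy iteration or infinitesimals, and no separate algorithm for untimed games. Sections 2–4 contain the whole proof and use no outside result. Section 5, which is not needed for Theorem 1, gives the $8^n$ bound.

The supporting ideas are known, and we reprove what we use. The Bellman operator comes from [1, 2], and the description of the value as its greatest fixed point is in [8]. Choosing a least rate, restarting from an intermediate time and bounding the number of resets come from [3, 9]. Splitting time only at guard endpoints follows [7, 6]. We do not treat negative edge prices, and our running time does not improve on that of [6].

## 2. The Bellman equation

All games below have the following form. Each state has an owner and a set of moves. A move $a$ has a cost $c(a)$, and either leads to a state $s_a$ or is *final*. Only final moves may cost $\infty$. Plays without a final move cost $\infty$, and the costs of the plays from any given state are bounded below.

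For a function $u$ on states, put
$$(Fu)(s)=\operatorname*{opt}_{a}\ \big(c(a)+u(s_a)\big).$$
Here $a$ ranges over the moves at $s$, and opt is $\inf$ for Min and $\sup$ for Max. We read $u(s_a)$ as $0$ if $a$ is final, and put $(Fu)(s)=\infty$ if $s$ has no move.

**Lemma 2.**

**(a)** *$V=FV$, and $u\le Fu$ implies $u\le V$. In particular, $F$ determines $V$.*

**(b) (Freezing.)** *Replacing any set of non-final moves $a$ by final moves of cost $c(a)+V(s_a)$ does not change the value.*

**(c) (Pruning.)** *Delete some moves of one player, giving a game with operator $F'$ and value $V'$. Then $V'=V$ in either of these cases:*

- *the moves are Min's and $FV'=V'$;*
- *the moves are Max's, no state loses its last move, and $F'V=V$.*

*Proof.* (a) A strategy of Min from $s$ consists of a first move, if $s$ is hers, and an independently chosen strategy after each possible first move. Hence $V=FV$.

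Now let $u\le Fu$, and let $K<u(s)$ be real. Consider the inequality
$$\text{cost so far}+u(\text{current state})>K.$$
Every move of Min preserves it, and whenever Max can move, some move of his preserves it. So Max can ensure that the play from $s$ costs more than $K$. Thus $V(s)\ge K$.

(b) Let $F'$ and $V'$ belong to the new game. Since $F'V=FV=V$, part (a) gives $V\le V'$. Therefore $V'=F'V'\le FV'$, and (a) gives $V'\le V$.

(c) Losing moves does not help the player concerned, which gives one inequality. Part (a) gives the other. ∎

The lemma also applies within any set of states that no move leaves.

## 3. Simple games

A *simple game* $G$ has locations, rates, edges and exits as above, but no guards and no resets. Its states are $(\ell,t)$, where $t\in[0,\infty)$ is the time *left* before a deadline. Each exit is affine, $f(t)=\alpha+\sigma t$, with $\alpha=\infty$ allowed.

At $(\ell,t)$, the owner picks an option and a fraction $\lambda\in(0,1]$, with $\lambda=1$ if $\ell$ is urgent. The delay costs $r_\ell(1-\lambda)t$, and the option is then taken with time $\lambda t$ left. Thus for $t>0$ one may wait until any moment before the deadline, and at $t=0$ the game is untimed.

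The *slopes* of $G$ are its rates and the coefficients $\sigma$ of its exits. A *timeout* is an exit of slope $r_\ell$ at a non-urgent location $\ell$. It costs $\alpha+r_\ell t$ in total, whatever $\lambda$ is. At each location we keep only the timeout that is best for the owner. Define
$$\operatorname{size}(G)=2\cdot\#\{\text{non-urgent locations}\}+\#\{\text{options other than timeouts}\}.$$
We say that $V$ has at most $N$ *pieces* if $[0,\infty)$ splits into $N$ intervals on each of which every $V_\ell$ is affine.

**Lemma 3 (Scaling).** *Each $V_\ell$ is either identically $\infty$ or finite and continuous. It is non-decreasing if all slopes are non-negative. Subtracting $\rho$ from all slopes subtracts $\rho t$ from $V_\ell(t)$.*

*Proof.* Name each move by its option and its fraction $\lambda$. Then the plays and strategies from $(\ell,t)$ do not depend on $t$. A fixed play that ends with an exit costs $A+Bt$, where $A$ does not involve the slopes and $B$ is a convex combination of slopes. The weights are the fractions of $t$ spent in each delay and the fraction left at the exit. Every other play costs $\infty$ for all $t$. This proves the last claim.

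If all slopes lie in $[p,q]$, then taking suprema and infima over strategies gives
$$V_\ell(t)+p\delta\ \le\ V_\ell(t+\delta)\ \le\ V_\ell(t)+q\delta\qquad(\delta\ge0).$$
This proves the other claims. ∎

We use two operations on simple games.

**Restart.** For $z>0$, let $G_z$ be obtained by replacing each exit $f(t)$ by $f(z+t)$, and giving each non-urgent location $\ell$ the timeout $V_\ell(z)+r_\ell t$. Put $G_0=G$. The game $G_z$ has the same size and the same slopes as $G$.

**Lemma 4.** *The value of $G_z$ is $t\mapsto V(z+t)$.*

*Proof.* Let $z,t>0$. The moves of $G$ from $(\ell,z+t)$ that leave time at most $z$ are the moves from $(\ell,z)$, preceded by a delay $t$. Freeze them. Together they are worth $V_\ell(z)+r_\ell t$ to the owner. The resulting operator on times above $z$ is that of $G_z$ on positive times, so Lemma 2 gives the claim for $t>0$. Continuity gives it for $t=0$. ∎

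**Substitution.** For a constant $K$, possibly $\infty$, let $G[\ell:=K]$ be obtained by deleting $\ell$ and its options, and replacing each edge of price $c$ into $\ell$ by the constant exit $c+K$. We assign $\ell$ the value $K$ in this game. Freezing the edges into $\ell$ shows, for $0\le z\le\infty$:

> **(S)** If $V_\ell=K$ on $[0,z)$, then $G$ and $G[\ell:=K]$ have the same values on $[0,z)$.

**Proposition 5.** *The value of a simple game $G$ of size $s$ has at most $2^s$ pieces, and the slope of each finite piece is a slope of $G$. It can be computed by a recursion of depth at most $s$, with at most two calls per step.*

*Proof.* If $G$ has no exit, then $V\equiv\infty$. This covers $s=0$.

Otherwise subtract the least slope from all slopes; by Lemma 3 we can add it back at the end. Now the least slope is $0$. All exits and value functions below are therefore continuous and non-decreasing, and all delays and edges have non-negative cost. We obtain $V$ from at most two smaller games.

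First suppose that some location $\ell$ has rate $0$.

**Case 1: $\ell$ belongs to Max.** Waiting earns him nothing and cannot increase the worth of any option. So $V$ still satisfies the Bellman equation when $\ell$ is made urgent. By Lemma 2(c), this smaller game has value $V$.

**Case 2: $\ell$ belongs to Min.** She can wait for free, so $V_\ell$ is non-increasing on $(0,\infty)$. It is also non-decreasing and continuous, so it is the constant $K=V_\ell(0)$. Urgency is irrelevant at $t=0$, so we find $K$ by solving the game with $\ell$ made urgent. By (S), $V$ is then the value of $G[\ell:=K]$.

Now suppose that all rates are positive. Then some location $\ell$ has an exit $e$ of slope $0$, with constant payoff $K$. This exit is not a timeout.

**Case 3: $\ell$ belongs to Max and is not urgent.** The supremum of the costs of the moves using $e$ is $K+r_\ell t$. Replace $e$ by this timeout. The size drops and $F$ is unchanged.

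**Case 4: $\ell$ belongs to Min.** Compute the value $U$ of the game $G-e$ obtained by deleting $e$. Let $z$ be the least $t$ with $U_\ell(t)\ge K$, or $\infty$ if there is none.

- *Before $z$.* Every move using $e$ costs at least $K>U_\ell(t)$. So $U$ satisfies the Bellman equation of $G$ on $[0,z)$. By Lemma 2(c), $V=U$ there.
- *From $z$ on.* Clearly $V_\ell(t)\le K$. A strategy that guarantees less than $K$ never uses $e$, since a play ending with $e$ costs at least $K$. It would thus guarantee the same in $G-e$, contradicting $U_\ell(t)\ge K$. Hence $V_\ell=K$ on $[z,\infty)$. By Lemma 4 and (S), $V(z+\cdot)$ is the value of $G_z[\ell:=K]$.

**Case 5: $\ell$ belongs to Max and is urgent.** Compute the value $U$ of $G[\ell:=K]$. This is the value when Max is obliged to take $e$ at $\ell$, so $U\le V$. Let $h(t)$ be the maximum, over the other options of $\ell$, of $c+U_{\ell'}(t)$ for an edge to $\ell'$ and $f(t)$ for an exit. Put $h=-\infty$ if there are no other options. Let $z$ be the least $t$ with $h(t)\ge K$, or $\infty$ if there is none.

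- *Before $z$.* After any option of $\ell$ other than $e$, Min has a strategy in $G[\ell:=K]$ that keeps the total cost below $K$. Under it the play never returns to $\ell$, since that would cost at least $K$. So the strategy also works in $G$, and $V_\ell(t)=K$. By (S), $V=U$ on $[0,z)$.
- *From $z$ on.* Since $V\ge U$, some other option of $\ell$ is worth at least $h(t)\ge K$ under $V$. So $V(z+\cdot)$ still satisfies the Bellman equation of $G_z$ when $e$ is deleted. By Lemmas 4 and 2(c), it is the value of $G_z-e$.

The last two cases mirror each other:

| owner of $\ell$ | before $z$ | from $z$ on |
|---|---|---|
| Min | $G-e$ | $G_z[\ell:=K]$ |
| Max | $G[\ell:=K]$ | $G_z-e$ |

All four games are smaller than $G$, because they lack $e$. If $z=\infty$, the second call is omitted. If $0<z<\infty$, then $V(z)=U(z)$ by continuity, so the first call supplies the data needed to build $G_z$.

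In every case $V$ is the value of one smaller game, or the concatenation of the values of two. The proposition follows by induction. ∎

## 4. Proof of Theorem 1

### Guards

Suppose first that $\Gamma$ has no resets. Mark $0$, $M$, the endpoints of the guards and the breakpoints of the exits. The marked points and the open intervals between them form $O(|\Gamma|)$ *regions*. Within a region the set of enabled options is fixed and every exit is affine. We compute $V$ on the regions from right to left.

Let $J$ be a region with right endpoint $b$, and write $t=b-x$ for $x\in J$. Freeze the moves from $(\ell,x)$ that wait until a time $y$ beyond $J$. Such a move then costs $r_\ell t$ plus
$$r_\ell(y-b)+c+V_{\ell'}(y)\qquad\text{or}\qquad r_\ell(y-b)+f(y).$$
These are known piecewise affine functions of $y$ that do not involve $x$. If there are any such moves, the owner's optimum $\alpha_\ell$ of these functions can be read off from the ends of their pieces. Together the moves amount to the timeout $\alpha_\ell+r_\ell t$.

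The operator on $J$ is now that of a simple game of size at most $2n+m$, with $t>0$ if $J$ is open and $t=0$ if $J=\{b\}$. By Lemma 2 and Proposition 5, we obtain $V$ on $J$, with at most $2^{2n+m}$ pieces.

### Resets

Let $V^j$ be the value when plays with more than $j$ resets cost $\infty$, and put $V^{-1}=\infty$. Record the number of remaining resets in the state, and freeze the resetting moves. This shows that $V^j$ is the value of a game without resets, in which a resetting edge of price $c$ into $\ell'$ has become the constant exit $c+V^{j-1}_{\ell'}(0)$. So we can compute $V^0,\dots,V^n$ in turn.

We claim that $V=V^n$. Clearly $V\le V^n$. Conversely, let $\mu$ guarantee cost at most $K<\infty$ from some state. Every play consistent with $\mu$ ends with an exit.

Min now follows $\mu$ on a simulated history, to which she appends the moves actually played. Whenever a reset leads to $(\ell,0)$, she also extends the simulated history, consistently with $\mu$, to a visit of $(\ell,0)$ after which $\mu$ permits no further visit of $(\ell,0)$. Such a visit exists, since otherwise $\mu$ would permit an infinite play.

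Each state $(\ell,0)$ is then entered by at most one actual reset, so there are at most $n$ resets. The actual play arises from a play consistent with $\mu$ by deleting loops of non-negative cost, so it costs at most $K$. Hence $V^n\le V$.

### Bit complexity

We solve $O(n|\Gamma|)$ simple games of size at most $2n+m$. This takes $T=2^{O(n+m)}|\Gamma|^{O(1)}$ arithmetic operations.

Up to sign, every slope that occurs is $0$, an input slope or a difference of such slopes taken with either sign. It therefore has $O(|\Gamma|)$ bits. The other numbers, namely intercepts and breakpoints, are only compared, added, subtracted, and multiplied or divided by a slope.

Store these other numbers as integers over one common denominator. Each operation increases the maximum length of the stored integers by $O(|\Gamma|)$ bits, so they never exceed $O(T|\Gamma|)$ bits. The total time is polynomial in $T$ and $|\Gamma|$. ∎

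## 5. A by-product: fewer pieces

Treating all exits of least slope together gives a bound that does not depend on the number of edges.

**Theorem 6.** *The value of a simple game with $n$ locations and at most $k\ge1$ distinct slopes has at most $2^n\binom{n+k-1}{n}$ pieces.*

*Proof.* Let $N(n,k)$ be the supremum of the number of pieces needed for such games. We have $N(0,k)=1$. Also $N(n,1)=1$, by the inequality in the proof of Lemma 3. By Pascal's rule it suffices to show, for $n\ge1$ and $k\ge2$, that
$$N(n,k)\le 2N(n-1,k)+N(n,k-1).$$

Make the least slope $0$. If Case 2 applies, there are at most $N(n-1,k)$ pieces. Otherwise apply Cases 1 and 3 as long as possible, which preserves $V$ and creates no new slope. Now all rates are positive, and all of Max's constant exits are at urgent locations.

Call a constant exit $K$ at $\ell$ *tight* at $t$ if $V_\ell(t)=K$. For an exit of Max we have $V_\ell\ge K$, so it is tight on an initial interval of times. For an exit of Min we have $V_\ell\le K$, so it is tight on a final interval. These intervals may be empty.

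Let $a$ be the supremum of the times at which some constant exit of Max is tight, or $0$ if there are none. One location has constant value on $[0,a)$. By (S), this interval contributes at most $N(n-1,k)$ pieces.

If $a<\infty$, pass to $G_a$. No constant exit of Max is now tight at any $t>0$. So the maximum at each of his locations with such exits is attained by the remaining options for $t>0$, and by continuity also for $t=0$. By Lemma 2(c) we may delete all his constant exits.

In the resulting game, let $b$ be the first time at which some constant exit of Min is tight, or $\infty$ if there is none. One location has constant value on $[b,\infty)$. By Lemma 4 and (S), this interval contributes at most $N(n-1,k)$ pieces.

Finally, Case 4 shows that deleting a constant exit of Min changes no value before that exit becomes tight. So we may delete her constant exits one by one without changing the values on $[0,b)$. The slope $0$ has then disappeared, so $[0,b)$ contributes at most $N(n,k-1)$ pieces. ∎

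The simple priced timed games of [6] have $n$ non-goal states, a clock in $[0,1]$, no further guards, no resets, and goal payoff $0$. As in Section 4, on $[0,1)$ such a game is a simple game whose slopes are among $0$ and the $n$ rates. Its value therefore has at most $2^n\binom{2n}{n}\le 8^n$ pieces, compared with the bound $12^n$ in [6].
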